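\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,cases,bm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\NtD}{\mathscr N}
\newcommand{\Mo}{\mathscr M}
\newcommand{\Rs}{\mathscr R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rt}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Non-existence of exponentially accurate absorbing boundary conditions for nonlinear Klein--Gordon equations}
\author{Claude}
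\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many unknowns an absorbing boundary condition for the Klein--Gordon equation must carry in order to be accurate on a time interval $[0,T]$. For the linear equation, $O(\log^2T)$ unknowns give any accuracy that is polynomial in $1/T$. We prove that for every analytic nonlinearity in dimension $d\ge2$, any causal approximation of the exterior Neumann-to-Dirichlet operator that reaches a certain polynomial accuracy needs at least $cT$ unknowns, even for small, smooth, radial data. The same holds for $d=1$, except possibly for the sine-Gordon, sinh-Gordon and Tzitz\'eica equations. Hence no discretized perfectly matched layer, high-order radiation condition or kernel compression can retain its exponential convergence for these equations. The bound is attained, up to a factor $T^\eta$ with $\eta>0$ arbitrary, by a layer with real coordinate stretching. The proof rests on a resonant echo that brings waves emitted long ago back to the boundary.
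\end{abstract}

\section{Introduction}\label{sec_intro}

Our subject is the truncation of unbounded domains for the nonlinear Klein--Gordon equation. We work with the exterior radiation problem
\begin{subnumcases}{}
\pa_t^2u-\Delta u+f(u)=0 & in $\{r>1\}\times(0,T)$,\label{kg1}\\
-\pa_ru=g(t) & on $\{r=1\}\times(0,T)$,\label{kg2}\\
u=\pa_tu=0 & at $t=0$.\label{kg3}
\end{subnumcases}
Here $r=|x|$ with $x\in\R^d$, $d\ge1$, and $f$ is a smooth real function with $f(0)=0$ and $f'(0)=1$. The datum $g$ depends on $t$ only, so $u$ is radial. The Neumann-to-Dirichlet (NtD) operator $\NtD:g\mapsto u|_{r=1}$ is the exact transparent boundary condition on the unit sphere. A practical method replaces $\NtD$ by a system with finitely many unknowns, and we call their number $N$ the memory of the method.

Linear waves need very little memory. The absorbing conditions of Engquist and Majda \cite{EM} and the perfectly matched layer (PML) of B\'erenger \cite{Ber} led to methods whose number of auxiliary variables per boundary mode is polylogarithmic in the final time and the accuracy (see, e.g., \cite{Hag,AGH,HW}). For \eqref{kg1}--\eqref{kg3} with $f(u)=u$, an error $\vep$ is reached with $N=O(\log^2(T/\vep))$, so the error decays exponentially in $\sqrt N$. For nonlinear equations, the construction of boundary conditions of comparable efficiency is a long-standing problem; see \cite{Sz,AABES} and the references given there.

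In this paper we show that, for the Klein--Gordon equation, this problem has no solution. Suppose that $d\ge2$ and that some derivative $f^{(n)}(0)$, $n\ge2$, is nonzero. We prove that there are exponents $p$ and $\lambda$ such that, on smooth data of size $\delta\le T^{-\mu}$ with $\mu>2$, every method with memory $N\le cT$ has
\begin{equation}\label{intro_bound}
\text{error}\ \ge\ c\,\delta^pT^{-\lambda}
\end{equation}
(Theorem \ref{thm_main}). The method may be nonlinear and non-autonomous, and it may be tuned to $T$ and $\delta$. The same is true for $d=1$, unless $f$ has the Taylor series of the linear, sine-Gordon, sinh-Gordon or Tzitz\'eica nonlinearity. For the cubic equation, $p=5$ and $\lambda=2(d-1)$. Conversely, a layer with real coordinate stretching reaches any polynomial accuracy on sufficiently smooth data of this size with $N=O(T^{1+\eta})$, for any $\eta>0$ (Theorem \ref{thm_layer}). So the growth exponent of the memory jumps from $0$ to $1$ when a nonlinearity is switched on. The reason is an echo. A slow wave packet leaves the boundary and is later overtaken by $p-1$ faster ones. Their resonant interaction sends a wave back, and by tuning the fast packets one can read off any one of $cT$ Fourier coefficients of the slow packet.

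Many boundary treatments have been proposed for nonlinear waves. Szeftel \cite{Sz} derived a hierarchy of absorbing conditions by paradifferential calculus, and Soffer and Stucchio \cite{SS} introduced phase space filters for the nonlinear Schr\"odinger equation. Hyperboloidal layers \cite{Zen} are designed for massless fields. PMLs for nonlinear wave and Klein--Gordon equations were studied in \cite{AK,AZ}, and it is observed in \cite{AZ} that they perform well although they are no longer perfectly matched. Exact conditions for the one-dimensional sine-Gordon equation were obtained from its integrability in \cite{Zhe}. We know of no earlier lower bound that applies to all methods and separates the nonlinear problem from the linear one; for linear systems such bounds come from Hankel singular values (cf.\ \cite{UG}). Our proof borrows several ideas. The Borsuk--Ulam theorem is used as in the theory of nonlinear widths \cite{DHM}. Wave interactions are isolated by higher-order linearization, as in inverse problems \cite{KLU}. The vanishing of all tree-level production amplitudes is known to single out the integrable equations on the line \cite{Dor,GMSVZ}, and we use the multi-Regge limit of \cite{GMSVZ}. To treat these integrable nonlinearities for $d\ge2$, we compute the first correction in $1/r$ to the amplitude and show that it does not vanish. Finally, the upper bound uses a real stretching with factor of order $T$, as introduced for Maxwell's equations by Wei, Yang and Zhang \cite{WYZ1,WYZ2}.

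The paper is organized as follows. Section \ref{sec_fs} fixes the function spaces. In Section \ref{sec_wp} we solve the radiation problem for small data and define the class of methods under consideration. Section \ref{sec_upper} contains the upper bounds for the memory, and Section \ref{sec_lower} the lower bound. We close with some comments in Section \ref{sec_conc}.

\section{Functional spaces}\label{sec_fs}

Put $\nu=d-1$, let $H=L^2((1,\infty);r^\nu dr)$, and let $V=\{v\in H:v'\in H\}$ with the inner product $(u,v)_V=(u,v)_H+(u',v')_H$. Since $r^\nu\ge1$, we have $\|v\|_{L^\infty}\le C\|v\|_V$. For $T\ge1$ set
\[
X=C([0,T];V)\cap C^1([0,T];H),\qquad\|u\|_X=\max_{0\le t\le T}\big(\|u\|_V+\|\pa_tu\|_H\big).
\]
For $m\ge1$, let $C^m_*$ be the space of $g\in C^m[0,T]$ whose derivatives of order $0,\dots,m$ vanish at $t=0$. The class of data is
\[
\cG_m(T,\delta)=\{g\in C^m_*:\ g\text{ is real and }\|g\|_{C^m}\le\delta\}.
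\]
We write $A\les B$ if $A\le CB$ with $C$ independent of $T$, $\delta$, the accuracy and the method.

Let $P=\pa_t^2-\pa_r^2-\nu r^{-1}\pa_r+1$. The linear problem $Pu=G$, $-\pa_ru(t,1)=g(t)$, with zero initial data, is understood in the weak sense
\[
\frac{d^2}{dt^2}(u,v)_H+(u,v)_V=(G,v)_H+g(t)\overline{v(1)}\qquad\forall\,v\in V.
\]
For $G\in L^1(0,T;H)$ and $g\in C^1_*$ it has a unique solution $u=S_0g+S_1G\in X$, which vanishes for $r\ge1+t$ if $G$ does. The energy identity, with an integration by parts in $t$ in the boundary term, gives
\begin{equation}\label{energy}
\|u\|_X\les\|g'\|_{L^1(0,T)}+\|G\|_{L^1(0,T;H)}.
\end{equation}

\section{The well-posedness of the radiation problem}\label{sec_wp}

Write $F(u)=f(u)-u$ and $f_n=f^{(n)}(0)$.

\begin{lemma}\label{lem_wp}
There is $c_0>0$ such that, for $T\ge1$ and real $g\in C^1_*$ with $\|g\|_{C^1}<c_0T^{-2}$, the problem \eqref{kg1}--\eqref{kg3} has a unique solution $u(g)\in X$. It vanishes for $r\ge1+t$. The map $g\mapsto u(g)$ is smooth from this ball of $C^1_*$ to $X$, and
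\begin{equation}\label{derivs}
\|D^nu(g)\|\le C_nT^{2n-1},\qquad n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
The function $w=Tu$ has to satisfy $w+\Phi(w)=TS_0g$, where $\Phi(w)=TS_1F(w/T)$. We have
\[
D^n\Phi(w)[z_1,\dots,z_n]=T^{1-n}S_1\big(F^{(n)}(w/T)z_1\cdots z_n\big).
\]
Since $F(0)=F'(0)=0$, \eqref{energy} shows that $\|D\Phi(w)\|\les\|w\|_X$ and $\|D^n\Phi(w)\|\le C_n$ on the unit ball of $X$, uniformly in $T$. By the contraction principle, $I+\Phi$ has a smooth inverse on a ball of fixed radius, with derivatives bounded uniformly in $T$. As $\|TS_0g\|_X\les T^2\|g\|_{C^1}$, existence and \eqref{derivs} follow. The support property is preserved by the iteration, and uniqueness follows from Gronwall's inequality because $X\subset L^\infty$.
\end{proof}

Thus $\NtD g=u(g)(\cdot,1)$ is well defined on $\cG_m(T,\delta)$ if $\delta\le T^{-\mu}$, $\mu>2$, and $T$ is large. We extend the derivatives $D^nu(0)$ to complex data by multilinearity. Given data $g_j$ and a finite set $S$ of indices, let $u_S=D^{|S|}u(0)[g_j:j\in S]$. Then $u_{\{j\}}=S_0g_j$, and for $|S|\ge2$ the chain rule gives
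\begin{equation}\label{faa}
Pu_S=-\sum_{\pi\in\Pi(S)}f_{|\pi|}\prod_{B\in\pi}u_B
\end{equation}
with zero Neumann and initial data. Here $\Pi(S)$ is the set of partitions of $S$ into at least two blocks.

\begin{definition}\label{def_model}
A \emph{boundary model with memory $N$} on $\cG=\cG_m(T,\delta)$ is a map $\Mo:\cG\to L^\infty(0,T)$ with the following property. For each $t_0\in(1,T)$ there is a continuous map $Z:\cG\to\R^N$, depending only on $g|_{[0,t_0]}$, such that
\[
Z(g)=Z(\tilde g)\ \text{ and }\ g=\tilde g\text{ on }[t_0-1,T]\quad\Longrightarrow\quad\Mo g=\Mo\tilde g\text{ on }(t_0,T).
\]
If instead $Z$ is an arbitrary map into $\{0,1\}^N$, we speak of a model with $N$ \emph{bits}. The error of the model is
\[
\cE(\Mo)=\sup_{g\in\cG}\|\Mo g-\NtD g\|_{L^\infty(0,T)}.
\]
\end{definition}

The vector $Z(g)$ is the state of the method at time $t_0$. Any well-posed system $z'=\mathcal F(t,z,g)$, $z(0)=0$, in $\R^N$ with output $\mathcal H(t,z,g)$ is such a model. So is any time-marching scheme with steps at most $1$ that stores $N$ numbers and updates them continuously. This covers approximate boundary conditions imposed at $r=1$. It also covers complete schemes for \eqref{kg1}--\eqref{kg3} with an artificial boundary or layer of any shape further out, in which case $N$ is the total number of unknowns. A method for non-radial data yields a model when it is applied to radial data and observed at one point of the sphere.

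\section{Upper bounds for the memory}\label{sec_upper}

\subsection{The linear equation}

The following lemma is a variant of the kernel compression of \cite{AGH}. We include it only for comparison with the nonlinear case.

\begin{lemma}\label{lem_linear}
Let $f(u)=u$ and $0<\vep\le1/2$. There is a boundary model on $\cG_m(T,\delta)$ with memory $N\les\log^2(T/\vep)$ and error $\les\vep\delta$.
\end{lemma}

\begin{proof}
Here $\NtD g=\mathcal K*g$, and the Laplace transform of $\mathcal K$ is
\[
Y(z)=\frac{K_{d/2-1}(z)}{zK_{d/2}(z)},\qquad z=\sqrt{s^2+1}.
\]
The modified Bessel function $K_{d/2}$ has no zeros in $|\arg z|\le\pi/2$ and finitely many in $|\arg z|<\pi$ \cite[\S15.7]{Wat}. Hence $Y$ is holomorphic with $|Y(z)|\les|z|^{-1}$ in a sector $|\arg z|<\pi/2+2\vartheta$, for some small $\vartheta>0$. Put $\vartheta'=\pi/2+\vartheta$ and deform the inversion contour onto the two sides of the cuts $s=\pm i+\rho e^{\pm i\vartheta'}$, $\rho>0$. This gives
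\[
\mathcal K(t)=\Rt\int_0^\infty e^{(i+\rho e^{i\vartheta'})t}\chi(\rho)\,d\rho,\qquad|\chi(\rho)|\les|\rho|^{-1/2}(1+|\rho|)^{-1/2},
\]
with $\chi$ holomorphic in $|\arg\rho|<\vartheta/2$. Restricting $\rho$ to $[(\vep/T)^2,T/\vep]$ changes $\mathcal K$ by $O(\vep)$ in $L^1(0,T)$. Split this range into $O(\log(T/\vep))$ dyadic intervals. On each of them the $n$-point Gauss rule has error $O(e^{-cn})$ uniformly in $t\ge0$, since the exponential is bounded in the sector. With $n=O(\log(T/\vep))$ we obtain a sum of $O(\log^2(T/\vep))$ exponentials that is $O(\vep)$-close to $\mathcal K$ in $L^1(0,T)$. Convolution with one exponential amounts to solving one complex ordinary differential equation.
\end{proof}

\subsection{The real stretched layer}

Unlike a complex stretching, a real one can be applied to a nonlinear equation without any change. As in \cite{WYZ1,WYZ2} we take a stretching factor of order $T$. We set $r=1+T\xi$, $0<\xi<1$, and impose $u=0$ at $\xi=1$. By Lemma \ref{lem_wp} this layer problem has the same NtD operator on $[0,T]$ as the original one, so it remains to discretize it.

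\begin{theorem}\label{thm_layer}
Let $\mu>2$ and $\eta,\kappa>0$. There is $m_0$ such that, for $m\ge m_0$, large $T$ and $\delta\le T^{-\mu}$, the discretized layer is a boundary model on $\cG_m(T,\delta)$ with memory $N\les T^{1+\eta}$ and error at most $T^{-\kappa}$.
\end{theorem}

\begin{proof}
Choose an integer $n$ with $n\eta>\kappa+1$, and let $m_0=n+3$. Extend $g$ by zero to $t<0$. The map $\sigma\mapsto g(\cdot-\sigma)$, $\sigma\ge0$, is of class $C^{m-1}$ into $C^1_*$, and $u(g(\cdot-\sigma))=u(g)(\cdot-\sigma)$. Hence \eqref{derivs} gives $\|\pa_t^lu\|_X\les T\delta$ for $l\le m-1$. In particular, $|u|\le1/T$ for large $T$. The equation $\pa_r^2u=\pa_t^2u-\nu r^{-1}\pa_ru+f(u)$ and induction on the number of $r$-derivatives show that all derivatives of $u$ of order at most $m$ are $O(1)$ in $L^\infty(0,T;H)$.

Let $W\subset V$ consist of the continuous piecewise polynomials of degree $n$ on $\lceil T^{1+\eta}\rceil$ equal elements in $\xi$ that vanish for $\xi\ge1$. Let $\Pi_W$ be the $V$-orthogonal projection onto $W$. The elements have length at most $T^{-\eta}$ in $r$, so
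\[
\|(I-\Pi_W)u\|_V+\|(I-\Pi_W)\pa_t^2u\|_V\les T^{-n\eta}.
\]
Let $\widetilde F$ be the continuous function that equals $F$ on $[-1/T,1/T]$ and is constant on each side of this interval. Its Lipschitz constant is $O(1/T)$. Define $\tilde u(t)\in W$ by zero initial data and
\[
(\pa_t^2\tilde u,v)_H+(\tilde u,v)_V+(\widetilde F(\tilde u),v)_H=g(t)v(1)\qquad\forall\,v\in W.
\]
Then $\Mo g=\tilde u(\cdot,1)$ is a model with memory $2\dim W$. The difference $e=\Pi_Wu-\tilde u$ satisfies
\[
(\pa_t^2e,v)_H+(e,v)_V=\big((\Pi_W-I)\pa_t^2u-\widetilde F(u)+\widetilde F(\tilde u),v\big)_H\qquad\forall\,v\in W.
\]
Taking $v=\pa_te$ yields $\|e(t)\|_V\les T^{1-n\eta}+T^{-1}\int_0^t\|e\|_H\,dt'$. By Gronwall's inequality, $\cE(\Mo)\les T^{1-n\eta}$, which proves the theorem.
\end{proof}

\section{The lower bound for the memory}\label{sec_lower}

\subsection{Resonant interactions}

For $a\in\C\setminus\{0\}$ put $b=1/a$, $\om=(a+b)/2$ and $k=(a-b)/2$, so that $\om^2=k^2+1$. For real $a\ne0,\pm1$ the wave $e^{i(kr-\om t)}$ has group velocity
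\[
v=\frac k\om=\frac{a^2-1}{a^2+1},
\]
which increases with $|a|$. The wave is outgoing if $|a|>1$ and incoming if $|a|<1$.

Fix $p\ge4$. Let $I=\{1,\dots,p\}$ and $\cS=\{S\subset I:2\le|S|\le p-1\}$. Given $(a_0,\dots,a_p)$ and $S\subset I$, we write $a_S=\sum_{j\in S}a_j$, and likewise $b_S$, $\om_S$, $k_S$. Set
\[
D_S=1-a_Sb_S=1-\om_S^2+k_S^2.
\]
The plane wave version of \eqref{faa} is the recursion
\begin{equation}\label{tree}
U_{\{j\}}=1,\qquad Q_S=\sum_{\pi\in\Pi(S)}f_{|\pi|}\prod_{B\in\pi}U_B,\qquad U_S=-\frac{Q_S}{D_S}\quad(S\in\cS).
\end{equation}
The \emph{amplitude} is $A_p=Q_I$. It is a polynomial in the quantities $1/D_S$, $S\in\cS$, and we denote by $\pa_SA_p$ its partial derivative with respect to $D_S$. We shall also need the \emph{corrected amplitude}
\begin{equation}\label{Aprime}
A_p'=\sum_{S\in\cS}\pa_SA_p\,\big[(|S|-1)k_S-(p-1)\theta_Sk_0\big],
\end{equation}
where $\theta_S=0$ if $1\notin S$, and
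\[
\theta_S=\frac{\om_Sk_1-k_S\om_1}{\om_0k_1-k_0\om_1}=\frac{a_1b_S-b_1a_S}{a_1b_0-b_1a_0}\qquad\text{if }1\in S.
\]
Both amplitudes are regarded as rational functions on the resonant set
\[
\Rs_p=\Big\{a\in(\C\setminus\{0\})^{p+1}:\ \sum_{j=0}^pa_j=\sum_{j=0}^pb_j=0,\ \ a_0+a_1\ne0\Big\}.
\]
A point of $\Rs_p$ is called \emph{admissible} if it is real, if
\begin{equation}\label{order}
|a_0|<1<|a_1|<|a_2|<\dots<|a_p|,
\end{equation}
and if all $D_S$, $S\in\cS$, are nonzero and remain so when $a_1$ is replaced by $-a_1$.

Put $\mathfrak a=a_2+\dots+a_p$ and $\mathfrak b=b_2+\dots+b_p$. The points of $\Rs_p$ are obtained by choosing nonzero $a_2,\dots,a_p$ with $\mathfrak{ab}\ne0$ and taking for $a_0,a_1$ the two roots of
\begin{equation}\label{quad}
z^2+\mathfrak az+\mathfrak a/\mathfrak b=0.
\end{equation}
Following \cite{GMSVZ}, we consider the real curve in $\Rs_p$ on which, as $x\to+\infty$,
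\begin{equation}\label{curve}
a_j=x^{p-j}\quad(2\le j\le p),\qquad a_0=-1+O(1/x),\qquad a_1\sim-x^{p-2}.
\end{equation}

\begin{lemma}\label{lem_curve}
Let $S_l=\{1,\dots,l\}$. The following hold along the curve \eqref{curve}.

{\rm(i)} For $2\le l\le p-1$ we have $D_{S_l}\to1$. Moreover, $a_{S_l}\sim-x^{p-l-1}$ if $l\le p-2$, and $a_{S_{p-1}}=O(1/x)$.

{\rm(ii)} If $S\in\cS$ is not one of the sets $S_l$, and $l=\max S$, then there is $j$ with $2\le j<l$ such that $|a_S|\asymp x^{p-j}$ and $|D_S|\asymp x^{l-j}$.
\end{lemma}

\begin{proof}
Part (i) follows from $a_{S_l}=-a_0-\sum_{j>l}a_j$ and $b_{S_l}=O(x^{l-p})$. In (ii) we have $l\ge3$, so $b_S\sim x^{l-p}$. If $\{1,2\}\not\subset S$, take $j=\max(2,\min S)$. If $\{1,2\}\subset S$, take $j=\min(I\setminus S)$ and use $a_S=-a_0-a_{I\setminus S}$.
\end{proof}

\begin{lemma}\label{lem_generic}
The variety $\Rs_p$ is irreducible. A rational function on $\Rs_p$ that does not vanish identically is defined and nonzero at some admissible point.
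\end{lemma}

\begin{proof}
The discriminant of \eqref{quad} is $\mathfrak a(\mathfrak{ab}-4)/\mathfrak b$. Since $p-1\ge3$, the function $\mathfrak b$ does not vanish identically on the hyperplane $\mathfrak a=0$. So the discriminant has a simple zero along this hyperplane and is not a square in $\C(a_2,\dots,a_p)$. Hence $\Rs_p$ is irreducible.

On the curve \eqref{curve} we have $|a_0|<a_p<\dots<a_2<|a_1|$ for large $x$. Reordering $a_1,\dots,a_p$ and multiplying all $a_j$ by a constant, we obtain a real point of $\Rs_p$ that satisfies \eqref{order}. Near this point $a_2,\dots,a_p$ are coordinates on the real part of $\Rs_p$, because the roots of \eqref{quad} are simple. A nonzero regular function on $\Rs_p$ cannot vanish on this real neighbourhood. Indeed, its norm over $\C(a_2,\dots,a_p)$ would then be a nonzero rational function vanishing on an open subset of $\R^{p-1}$.

It remains to see that the functions required to be nonzero at an admissible point do not vanish identically. For $D_S$ this follows from Lemma \ref{lem_curve}. If $a_1$ is replaced by $-a_1$ on the curve, then $a_1,\dots,a_p$ are all positive, so $a_Sb_S\ge|S|^2$ and $D_S\ne0$. We now apply the previous paragraph to the product of these functions with the numerator and denominator of the given one.
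\end{proof}

We call $f$ \emph{exceptional} if its Taylor series at $0$ is that of one of the functions
\[
u,\qquad\frac{\sin\alpha u}{\alpha},\qquad\frac{\sinh\alpha u}{\alpha},\qquad\frac{e^{2\alpha u}-e^{-\alpha u}}{3\alpha},\qquad\alpha\in\R\setminus\{0\}.
\]
Part (i) of the next lemma is known \cite{Dor,GMSVZ}. We give its short proof because part (ii) builds on it.

\begin{lemma}\label{lem_amp}
Suppose that $A_p\equiv0$ on $\Rs_p$ for all $p\ge4$. Then

{\rm(i)} $f$ is exceptional;

{\rm(ii)} if $f_n\ne0$ for some $n\ge2$, then $A'_p\not\equiv0$ on $\Rs_p$ for $p=4$ or $p=5$.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem_curve}, along \eqref{curve} we have $U_S\to0$ for all $S\in\cS$ other than the $S_l$. Let $\widehat U_l=\lim U_{S_l}$ for $l<p$, and let $\widehat U_p=-\lim A_p$. In the limit, only those partitions of $S_l$ survive that consist of one set $S_n$ and $l-n$ singletons. So \eqref{tree} becomes
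\[
\widehat U_1=1,\qquad\sum_{n=1}^lf_{l-n+1}\widehat U_n=0\quad(2\le l\le p).
\]
This means that
\begin{equation}\label{limit}
\lim A_p=-\Big(\text{coefficient of $z^{p-1}$ in }\ \frac1{f_1+f_2z+f_3z^2+\cdots}\Big).
\end{equation}
These limits vanish for all $p\ge4$. Hence the reciprocal series is the polynomial $1-f_2z-(f_3-f_2^2)z^2$, that is,
\begin{equation}\label{rec}
f_{n+2}=f_2f_{n+1}+(f_3-f_2^2)f_n,\qquad n\ge0.
\end{equation}
In particular, $f_4=2f_2f_3-f_2^3$.

For $p=4$, extend the notation $D_S$ to pairs $S\subset\{0,\dots,4\}$. On $\Rs_4$ a triple in $I$ has the same $D_S$ as the complementary pair, so \eqref{tree} gives
\[
A_4=f_4-f_2f_3\sum_S\frac1{D_S}+f_2^3\sum_{\{S,S'\}}\frac1{D_SD_{S'}}.
\]
The first sum runs over the $10$ pairs, and the second over the $15$ unordered couples of disjoint pairs. We evaluate this at $a_j=e^{2\pi ij/5}$. With $\varphi=(1+\sqrt5)/2$, we have $1/D_S=-1/\varphi$ for the five cyclically adjacent pairs and $1/D_S=\varphi$ for the other five. The two sums equal $5(\varphi-\varphi^{-1})=5$ and $5(\varphi^2+\varphi^{-2}-1)=10$. Therefore
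\[
0=f_4-5f_2f_3+10f_2^3=-3f_2(f_3-3f_2^2).
\]
If $f_2=0$, then \eqref{rec} gives the series of $u$, $\sin(\alpha u)/\alpha$ or $\sinh(\alpha u)/\alpha$. Otherwise $f_3=3f_2^2$, and \eqref{rec} gives the last exceptional function with $\alpha=f_2$.

(ii) The scaling $a\mapsto\rho a$ preserves $\Rs_p$, $D_S$ and $\theta_S$. Since $2k=a-b$, we have $2A_p'(\rho a)=\rho A^+(a)-\rho^{-1}A^-(a)$ for some $A^-$, where
\[
A^+=\sum_{S\in\cS}\pa_SA_p\,\big[(|S|-1)a_S-(p-1)\theta_Sa_0\big].
\]
It suffices to prove that $A^+\not\equiv0$. Along \eqref{curve} we have $\theta_Sa_0=O(1)$ and $\pa_SA_p=O(D_S^{-2})$. For a set $S$ as in Lemma \ref{lem_curve}(ii),
\begin{equation}\label{other}
a_S\,\pa_SA_p=O(x^{p+j-2l})=O(x^{p-l-1}).
\end{equation}

Suppose that $f_2\ne0$, and take $p=4$. Then \eqref{other} is $O(1)$ because $l\ge3$, and the contribution of $S_3$ is also $O(1)$. The terms of $A_4$ that contain $D_{S_2}$ are
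\[
-\frac{f_2}{D_{S_2}}\Big(f_3-\frac{f_2^2}{D_{\{1,2,3\}}}-\frac{f_2^2}{D_{\{1,2,4\}}}-\frac{f_2^2}{D_{\{3,4\}}}\Big).
\]
So $\pa_{S_2}A_4\to f_2(f_3-f_2^2)=2f_2^3$. As $a_{S_2}\sim-x$, we obtain $A^+\sim-2f_2^3x$.

Suppose that $f_2=0$. By \eqref{rec}, $f_3\ne0$ and all $f_{2n}$ vanish. Take $p=5$. Then $A_5=f_5-f_3^2\sum_{|S|=3}1/D_S$. Every triple other than $S_3$ has $l\ge4$, so \eqref{other} is $O(1)$. As $a_{S_3}\sim-x$, we obtain $A^+\sim-2f_3^2x$. This completes the proof.
\end{proof}

\subsection{Wave packets and their echo}

From now on $h=1/T$, and $(\tau,y)=(ht,hr)$ are the slow variables. An estimate \emph{in $C^\infty$} is one that holds for every derivative in $(\tau,y)$, uniformly on compact subsets of $\{y>0\}$.

\begin{lemma}\label{lem_packet}
Let $a$ range over a compact subset of $\R\setminus\{0,\pm1\}$, let $\beta\in C_c^\infty(0,1)$ be real, and let $M\ge2$. There are smooth functions
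\[
w_{a,\beta}=r^{-\nu/2}e^{i(kr-\om t)}\phi(\tau,y),\qquad0\le t\le T,\quad r\ge1,
\]
with the following properties, uniformly in $a$.

{\rm(i)} $\phi$ is supported where $\tau-y/v\in\supp\beta$, and $\phi=\beta(\tau-y/v)+O(h)$ in $C^\infty$. Moreover, $w_{-a,\beta}=\overline{w_{a,\beta}}$.

{\rm(ii)} $\|w_{a,\beta}\|_X\les T^{1/2}$ and $\|Pw_{a,\beta}\|_{L^1(0,T;H)}\les h^{M/2-2}$.

{\rm(iii)} The Neumann datum $g_{a,\beta}=-\pa_rw_{a,\beta}(\cdot,1)$ satisfies $\|g_{a,\beta}\|_{C^m}\les1$.
\end{lemma}

\begin{proof}
For $z>0$ let $q(z)$ be the multiple of $z^{1/2}e^{-iz}H^{(1)}_{d/2-1}(z)$ that tends to $1$ at infinity, and put $q(-z)=\overline{q(z)}$. Then $r^{-\nu/2}e^{i(kr-\om t)}q(kr)$ is annihilated by $P$. By Hankel's expansion \cite[\S7.2]{Wat}, $(z\pa_z)^n(q-1)=O(1/|z|)$ for every $n\ge0$ when $z$ stays away from $0$.

Let $k(\sigma)$ be the branch of $\pm\sqrt{(\om+\sigma)^2-1}$ with $k(0)=k$, so that $k'(0)=1/v$. Define
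\[
e(\sigma,r)=e^{i(k(\sigma)-k-\sigma/v)r}q(k(\sigma)r),\qquad e_n(r)=\frac1{n!}\pa_\sigma^ne(0,r).
\]
The exponent vanishes to second order at $\sigma=0$. Hence, for $r\ge1$ and $l\ge0$,
\begin{equation}\label{symbol}
|(r\pa_r)^le_n|\les r^{\lfloor n/2\rfloor},\qquad|(r\pa_r)^l(e_0-1)|\les r^{-1}.
\end{equation}
We set
\[
\phi=\sum_{n<M}(ih)^n\beta^{(n)}(\tau-y/v)\,e_n(r).
\]
On the support of $\phi$ we have $r\le T$. So (i), (iii) and the first bound in (ii) follow from \eqref{symbol}, together with the fact that replacing $a$ by $-a$ turns $e_n$ into $(-1)^n\overline{e_n}$.

There are differential operators $L_0,L_1,L_2$ in $r$, with bounded coefficients independent of $h$, such that for all smooth $\tilde\beta$ and $\tilde e$,
\[
P\big[r^{-\nu/2}e^{i(kr-\om t)}\tilde\beta(\tau-y/v)\tilde e(r)\big]=r^{-\nu/2}e^{i(kr-\om t)}\sum_{n=0}^2(ih)^n\tilde\beta^{(n)}L_n\tilde e.
\]
The choice $\tilde\beta(\tau)=e^{-i\sigma\tau/h}$, $\tilde e=e(\sigma,\cdot)$ gives the exact solution with frequency $\om+\sigma$. Thus $(L_0+\sigma L_1+\sigma^2L_2)e(\sigma,\cdot)=0$, that is, $L_0e_n+L_1e_{n-1}+L_2e_{n-2}=0$ with $e_{-1}=e_{-2}=0$. Consequently $Pw_{a,\beta}$ equals $r^{-\nu/2}e^{i(kr-\om t)}$ times
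\[
(ih)^M\beta^{(M)}(L_1e_{M-1}+L_2e_{M-2})+(ih)^{M+1}\beta^{(M+1)}L_2e_{M-1}.
\]
This is $O(h^Mr^{M/2})=O(h^{M/2})$ for $r\le T$, which gives the second bound in (ii).
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{hyp}
f\text{ is not exceptional,}\qquad\text{or}\qquad d\ge2\text{ and }f_n\ne0\text{ for some }n\ge2.
\end{equation}
By Lemmas \ref{lem_generic} and \ref{lem_amp}, we can fix $p\ge4$ and an admissible point $a^*\in\Rs_p$ such that one of the following holds.

\smallskip
\emph{Case I.} $A_p(a^*)\ne0$. We put $\iota=0$.

\emph{Case II.} $\nu\ge1$, $A_p\equiv0$ on $\Rs_p$, and $A_p'(a^*)\ne0$. We put $\iota=1$.
\smallskip

\noindent In both cases we set $\gamma=\nu(p-1)/2$.

The group velocities at $a^*$ satisfy $v_0<0<v_1<\dots<v_p$. Choose $y_*>0$ so small that the numbers $\tau_j=1/2-y_*/v_j$ lie in $(0,1)$. Then
\[
\tau_1<\tau_2<\dots<\tau_p<\tau_0,
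\]
and the lines $\tau-y/v_j=\tau_j$ meet at $(1/2,y_*)$ and nowhere else. Choose $\beta_j\in C_c^\infty(0,1)$, $\beta_j\ge0$, equal to $1$ near $\tau_j$ and supported in short disjoint intervals. Let $\Sigma_j$ be the strip $\{\tau-y/v_j\in\supp\beta_j\}$, and abbreviate $\beta_j(\tau-y/v_j)$ to $\beta_j$. We take the intervals short enough, and then those for $j=0,1$ shorter still, so that the following hold.
\begin{itemize}
\item[(a)] The intersection of any two strips lies in a fixed compact set $\mathcal C\subset(0,1)\times(0,\infty)$.
\item[(b)] For $j\ge2$, $\beta_j=1$ in a neighbourhood of $\Sigma_0\cap\Sigma_1$.
\item[(c)] $\beta_0=\beta_1=1$ on a fixed disc centred at $(1/2,y_*)$.
\end{itemize}
These properties persist under small changes of the velocities.

Let $\sigma_0>0$ be small and let $\Lambda\ge1$ be a constant to be chosen later. Define
\[
J=\lfloor\sigma_0T/\Lambda\rfloor,\qquad a^l=e^{\Lambda lh}a^*\in\Rs_p,\qquad1\le l\le J.
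\]
We fix $\sigma_0$ so small that (a)--(c) hold, and all $D_S$ are bounded away from zero, at all the mixed points
\begin{equation}\label{mixed}
(a_0^l,\pm a_1^n,a_2^l,\dots,a_p^l),\qquad1\le l,n\le J.
\end{equation}
We also require that $|A_p(a^l)|\gtrsim1$ in Case I and $|A_p'(a^l)|\gtrsim1$ in Case II. Let $g_j^l$ be the Neumann datum of the packet with parameters $a_j^l$, $\beta_j$, and put $g_1^{n,+}=g_1^n$ and $g_1^{n,-}=\overline{g_1^n}$. The echo of the $n$th slow packet under the $l$th family of fast packets is measured by
\[
B^\pm_{ln}=\int_0^Tg_0^l\;D^p\NtD(0)\big[g_1^{n,\pm},g_2^l,\dots,g_p^l\big]\,dt.
\]

\begin{lemma}\label{lem_echo}
The constants $M$ and $\Lambda$ can be fixed so that, for large $T$ and all $\bm c\in\R^J$,
\[
\max_l\Big|\sum_{n=1}^J(B^+_{ln}+B^-_{ln})c_n\Big|\gtrsim h^{\gamma+\iota-2}\max_n|c_n|.
\]
\end{lemma}

\begin{proof}
We show that the matrix $B^++B^-$ is diagonally dominant. Fix $l$, $n$ and the sign. Let $w_j$ and $\phi_j$, $0\le j\le p$, be the packets and their envelopes at the point \eqref{mixed}, and let $u_S$ be the functions in \eqref{faa} for the corresponding data. All implied constants below are independent of $l$, $n$ and $\Lambda$. The letter $C$ in an exponent denotes a number depending only on $p$ and $d$.

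\emph{Step 1. Approximation of $u_S$.} Let $E_S=r^{-\nu|S|/2}e^{i(k_Sr-\om_St)}$. A direct computation gives
\[
P\big[E_S\,\phi(\tau,y)\big]=E_S\,(D_S+hT_S+h^2R_S)\phi,
\]
where
\begin{equation}\label{transport}
T_S=-2i(\om_S\pa_\tau+k_S\pa_y)+\frac{i\nu(|S|-1)k_S}{y}
\end{equation}
and $R_S$ is a differential operator with coefficients smooth in $y>0$ and independent of $h$. Starting from $\phi_{\{j\}}=\phi_j$, define recursively
\begin{equation}\label{wkb}
\psi_S=\sum_{\pi\in\Pi(S)}f_{|\pi|}\prod_{B\in\pi}\phi_B,\qquad
\phi_S=-\frac1{D_S}\sum_{s<M}\Big(-\frac{hT_S+h^2R_S}{D_S}\Big)^s\psi_S\quad(S\in\cS),
\end{equation}
and put $w_S=E_S\phi_S$. For $|S|\ge2$ these functions are bounded in $C^\infty$ and supported in $\bigcap_{j\in S}\Sigma_j\subset\mathcal C$. So for $S\in\cS$ and large $T$, $w_S$ has zero Neumann and initial data, and $Pw_S=-E_S(\psi_S+O(h^M))$. For $j\ge1$, $w_j$ has zero initial data and the same Neumann datum as $u_{\{j\}}$. We have $\|u_S\|_X\les T^{2|S|-1}$ by \eqref{derivs}, and $\|w_S\|_X\les T^{1/2}$. Hence \eqref{energy}, \eqref{faa}, Lemma \ref{lem_packet}(ii) and induction on $|S|$ give $\|u_S-w_S\|_X\les h^{M/2-C}$ for $1\le|S|\le p-1$. It follows that
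\begin{equation}\label{top}
\|Pu_I+E_I\psi_I\|_{L^1(0,T;H)}\les h^{M/2-C}.
\end{equation}

\emph{Step 2. An oscillatory integral.} The incoming packet $w_0$ vanishes near $t=T$ and for $r\ge T$, while $u_I$ has zero initial and Neumann data. Green's formula therefore gives
\[
B^\pm_{ln}=\int_0^Tg_0^l(t)\,u_I(t,1)\,dt=\int_0^T\!\!\int_1^\infty(w_0Pu_I-u_IPw_0)\,r^\nu\,dr\,dt.
\]
We insert \eqref{top} and Lemma \ref{lem_packet}(ii), and fix $M$ so large that the errors are $O(h^{\gamma+3})$. Passing to the slow variables, we obtain
\begin{equation}\label{osc}
B^\pm_{ln}=-h^{\gamma-2}\iint y^{-\gamma}e^{i(\tilde ky-\tilde\om\tau)/h}\,\phi_0\psi_I\,d\tau\,dy+O(h^{\gamma+3}),
\end{equation}
where $\tilde\om=\om_0+\om_I$ and $\tilde k=k_0+k_I$. Since $a^l\in\Rs_p$, we have
\[
\tilde\om+\tilde k=\pm a_1^n-a_1^l,\qquad\tilde\om-\tilde k=\pm b_1^n-b_1^l.
\]

Now expand the recursion \eqref{wkb} into a sum over nested partitions. Each set $S\in\cS$ that occurs in a term contributes the operator $-D_S^{-1}+hD_S^{-2}T_S+O(h^2)$. Comparing with \eqref{tree}, and replacing $\phi_j$ by $\beta_j$ in the term of order $h$, we find that in $C^\infty$
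\begin{equation}\label{expand}
\psi_I=A_p\prod_{j\in I}\phi_j+h\sum_{S\in\cS}\pa_SA_p\;T_S\Big(\prod_{j\in S}\beta_j\Big)\prod_{j\in I\setminus S}\beta_j+O(h^2).
\end{equation}
Here $A_p$ and $\pa_SA_p$ are evaluated at the point \eqref{mixed}.

\emph{Step 3. The off-diagonal entries.} For the minus sign, the phase in \eqref{osc} has a constant gradient of size $\gtrsim1/h$. Three integrations by parts give $|B^-_{ln}|\les h^{\gamma+1}$. For the plus sign and $n\ne l$, the gradient has size $\gtrsim\Lambda|l-n|$. In Case II we have $A_p(a^l)=0$, so $|A_p|\les h\Lambda|l-n|$ at the mixed point. Thus, in both cases, $\psi_I=O(h^\iota\Lambda|l-n|)$ in $C^\infty$. Three integrations by parts give
\[
|B^+_{ln}|\les h^{\gamma+\iota-2}(\Lambda|l-n|)^{-2}+h^{\gamma+3}.
\]
Since $J\le1/h$, we conclude that
\begin{equation}\label{off}
\sum_{n\ne l}|B^+_{ln}|+\sum_n|B^-_{ln}|\les h^{\gamma+\iota-2}\Lambda^{-2}+h^\gamma.
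\end{equation}

\emph{Step 4. The diagonal entries.} For the plus sign and $n=l$ we have $\tilde\om=\tilde k=0$. The integrand in \eqref{osc} is supported in $\Sigma_0\cap\Sigma_1$, where (b) applies. In Case I, \eqref{expand} gives
\[
B^+_{ll}=-h^{\gamma-2}A_p(a^l)\iint y^{-\gamma}\beta_0\beta_1\,d\tau\,dy+O(h^{\gamma-1}).
\]
In Case II the first term of \eqref{expand} vanishes. By \eqref{transport}, on $\Sigma_0\cap\Sigma_1$ we then have
\[
\psi_I=ih\sum_{S\in\cS}\pa_SA_p\,\frac{\nu(|S|-1)k_S}{y}\,\beta_1-2ih\sum_{S\in\cS,\ 1\in S}\pa_SA_p\,\Big(\om_S-\frac{k_S}{v_1}\Big)\beta_1'+O(h^2).
\]
The vector field $\pa_y+v_0^{-1}\pa_\tau$ annihilates $\beta_0$ and maps $\beta_1$ to $(v_0^{-1}-v_1^{-1})\beta_1'$. Integration by parts along it gives
\[
\iint y^{-\gamma}\beta_0\beta_1'\,d\tau\,dy=\frac{\gamma}{v_0^{-1}-v_1^{-1}}\iint y^{-\gamma-1}\beta_0\beta_1\,d\tau\,dy.
\]
Furthermore, $2\gamma=\nu(p-1)$, and $(\om_S-k_S/v_1)/(v_0^{-1}-v_1^{-1})=\theta_Sk_0$ if $1\in S$. By \eqref{Aprime} we arrive at
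\[
B^+_{ll}=-i\nu h^{\gamma-1}A_p'(a^l)\iint y^{-\gamma-1}\beta_0\beta_1\,d\tau\,dy+O(h^\gamma).
\]
In view of (c), $|B^+_{ll}|\gtrsim h^{\gamma+\iota-2}$ in both cases.

Finally, we fix $\Lambda$ so large that, for small $h$, the left-hand side of \eqref{off} is at most $|B^+_{ll}|/2$. The lemma follows by choosing $l$ with $|c_l|=\max_n|c_n|$.
\end{proof}

\subsection{Non-existence of exponentially accurate boundary conditions}

We can now prove \eqref{intro_bound}, with $\lambda=\gamma+\iota$. Recall that $p$, $\gamma=(d-1)(p-1)/2$ and $\iota\in\{0,1\}$ depend only on $f$ and $d$.

\begin{theorem}\label{thm_main}
Assume \eqref{hyp}, and let $m\ge1$ and $\mu>2$. There are $c>0$ and $T_0$ such that the following holds for $T\ge T_0$ and $0<\delta\le T^{-\mu}$. Every boundary model $\Mo$ on $\cG_m(T,\delta)$ with memory $N\le cT$, or with $N\le cT$ bits, satisfies
\begin{equation}\label{main}
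\cE(\Mo)\ge c\,\delta^p\,T^{-\gamma-\iota}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\mu>2$, we can fix an integer $L\ge p$ such that
\begin{equation}\label{Lchoice}
2L+1-\mu(L+1-p)\le-\gamma-\iota-1.
\end{equation}
As $J\gtrsim T$, it suffices to prove \eqref{main} under the assumption $LN<J$.

Choose $\bar\tau$ to the right of $\supp\beta_1$ and to the left of all other $\supp\beta_j$, and put $t_0=\bar\tau T$. For large $T$, all $g_1^n$ vanish on $[t_0-1,T]$, and all $g_j^l$ with $j\ne1$ vanish on $[0,t_0]$. For $\bm c\in\R^J$ let
\[
G_{\bm c}=\sum_{n=1}^Jc_n\Rt g_1^n.
\]
For $j=2,\dots,p$ let $G_j$ be the real or the imaginary part of $g_j^l$, with $l$ arbitrary. By Lemma \ref{lem_packet}(iii) there is a constant $C_1$ such that, with $\delta'=\delta/C_1$, the data
\[
g_{\bm c,z}=\delta'\Big(z_1G_{\bm c}+\sum_{j=2}^pz_jG_j\Big),\qquad z\in[0,1]^p,\quad\sum_n|c_n|\le1,
\]
belong to $\cG_m(T,\delta)$.

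We first find two slow signals that the model cannot tell apart. Let $Z$ be the state map at time $t_0$, and consider
\[
\mathcal Z(\bm c)=\big(Z(\delta'sG_{\bm c}/L)\big)_{s=1}^L.
\]
For a model with memory $N$, this is a continuous map from the sphere $\sum|c_n|=1$ in $\R^J$ to $\R^{LN}$, and $LN\le J-1$. By the Borsuk--Ulam theorem it takes the same value at two points $\bm c$ and $\bm c'=-\bm c$. For a model with $N$ bits, $\mathcal Z$ takes at most $2^{LN}<2^J$ values, so it agrees at two distinct points $\bm c,\bm c'\in\{0,1/J\}^J$. In both cases
\begin{equation}\label{collision}
\mathcal Z(\bm c)=\mathcal Z(\bm c'),\qquad\max_n|c_n-c_n'|\ge1/J\ge h.
\end{equation}
The pair $\bm c,\bm c'$ does not depend on $l$ or on the choice of the $G_j$.

Let $z$ belong to the grid $\{0,1/L,\dots,1\}^p$. The data $g_{\bm c,z}$ and $g_{\bm c',z}$ produce the same state at time $t_0$, and they coincide on $[t_0-1,T]$. So the model gives the same output for both on $(t_0,T)$. For fixed $t\in(t_0,T)$, the function
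\[
\Psi(z)=(\NtD g_{\bm c,z})(t)-(\NtD g_{\bm c',z})(t)
\]
therefore satisfies $|\Psi|\le2\cE(\Mo)$ on the grid.

There are weights $\alpha_0,\dots,\alpha_L$ such that $\sum_s\alpha_sR(s/L)=R'(0)$ for all polynomials $R$ of degree at most $L$. We apply this formula to $\Psi$ in each of the $p$ variables. On the Taylor polynomial of degree $L$ it returns $\pa_1\cdots\pa_p\Psi(0)$ exactly. By \eqref{derivs} and \eqref{Lchoice}, the Taylor remainder on $[0,1]^p$ is
\[
O(T^{2L+1}\delta^{L+1})=O(\delta^ph^{\gamma+\iota+1}).
\]
Hence, for $t_0<t<T$,
\[
\delta^p\,\big|D^p\NtD(0)[G_{\bm c-\bm c'},G_2,\dots,G_p](t)\big|\les\cE(\Mo)+\delta^ph^{\gamma+\iota+1}.
\]
By multilinearity the same bound holds with $G_j$ replaced by $g_j^l$. We multiply by $g_0^l$, which is bounded and vanishes on $[0,t_0]$, and integrate in $t$. This gives, for every $l$,
\[
\delta^p\Big|\sum_{n=1}^J(B^+_{ln}+B^-_{ln})(c_n-c_n')\Big|\les T\big(\cE(\Mo)+\delta^ph^{\gamma+\iota+1}\big).
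\]
By Lemma \ref{lem_echo} and \eqref{collision}, the left-hand side is $\gtrsim\delta^ph^{\gamma+\iota-1}$ for some $l$. Therefore
\[
\delta^ph^{\gamma+\iota}\les\cE(\Mo)+\delta^ph^{\gamma+\iota+1},
\]
and \eqref{main} follows for large $T$.
\end{proof}

\begin{corollary}\label{cor}
Assume \eqref{hyp}, and let $\mu>2$ and $\kappa_0=p\mu+\gamma+\iota$.

{\rm(i)} Let $\kappa>\kappa_0$ and $\eta>0$, and let $m$ be large enough. The least memory $N(T)$ of a model on $\cG_m(T,T^{-\mu})$ with error at most $T^{-\kappa}$ satisfies
\[
T\les N(T)\les T^{1+\eta}\qquad\text{for large }T.
\]
For $f(u)=u$ one has instead $N(T)\les\log^2T$.

{\rm(ii)} For every $m\ge1$, there are no constants $C,c,\alpha>0$ such that models with memory $N$ and error at most $CT^Ce^{-cN^\alpha}$ on $\cG_m(T,T^{-\mu})$ exist for all large $T$ and $N$.

{\rm(iii)} If a model with memory $N\ge1$ has error at most $\vep$ on $\cG_m(T,T^{-\mu})$ for all large $T$, then $\vep\gtrsim N^{-\kappa_0}$. Here ``large'' means $T\ge T_0$ with $T_0$ independent of $N$.
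\end{corollary}

\begin{proof}
Part (i) combines Theorems \ref{thm_main} and \ref{thm_layer} with Lemma \ref{lem_linear}. For (ii) and (iii), apply Theorem \ref{thm_main} with $\delta=T^{-\mu}$ and with $T$ a large fixed multiple of $N$.
\end{proof}

\begin{remark}
A model that is accurate on data of a fixed size is also accurate on smaller data, so parts (ii) and (iii) apply to it as well. Formula \eqref{limit} usually identifies $p$ at once. For $f(u)=u+u^2$ we may take $p=4$, and for $f(u)=u\pm u^3$ we may take $p=5$, with $\iota=0$ in both cases. For instance, for the cubic equation on the half-line, every method with at most $cT$ unknowns makes an error of at least $c\delta^5$ on some datum of size $\delta\le T^{-\mu}$. The theorem concerns high accuracy over long times, and we do not claim that $\kappa_0$ is optimal. It is consistent with the good performance of PMLs at moderate accuracy reported in \cite{AK,AZ}.
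\end{remark}

\section{Conclusions}\label{sec_conc}

We have determined the growth exponent of the memory that an absorbing boundary condition for the Klein--Gordon equation needs at high polynomial accuracy. For $d\ge2$ and real-analytic $f$, polylogarithmic memory suffices for every polynomial accuracy if and only if the equation is linear. In all other cases the memory must grow at least linearly in the final time, and a layer with real coordinate stretching is optimal up to a factor $T^\eta$. For $d=1$ the same conclusion holds outside the sine-Gordon, sinh-Gordon and Tzitz\'eica families.

Our argument does not decide these three integrable cases on the line. It also says nothing about massless waves, since it needs packets with different group velocities. It would be of interest to settle these cases, and to find out whether the same echo limits the transparent boundary conditions for non-integrable Schr\"odinger equations.

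\end{document}
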